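\documentclass[aps,preprint]{revtex4-2}
\usepackage{amsmath,bm}

\begin{document}

\title{Diffusion and self-acceleration of the center of mass\\ in the Kolmogorov flow beyond the laminar regime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The motion of the center of mass in the Kolmogorov flow is studied at arbitrary Reynolds number $R$, to dominant order in the Mach number. For an isothermal fluid the laminar diffusion coefficient is only a lower bound, and the motion need not be diffusive. Within a symmetry class, and for every $R\ge10$, each flow that does not relax to the laminar state accelerates its own center of mass, at a rate bounded below independently of noise, viscosity and particle number. For a heat conducting fluid the diffusion coefficient is derived for any statistically stationary flow. It exceeds the isothermal laminar value by a factor proportional to the number of particles.
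\end{abstract}

\maketitle

A periodic fluid driven by a sinusoidal force has served as a model of the route to turbulence ever since Kolmogorov proposed it \cite{Sinai}. The absence of walls also makes it convenient for particle simulations and for the theory of nonequilibrium fluctuations \cite{Bena}. Malek Mansour, Van den Broeck, Bena and Baras \cite{MVBB} pointed out that the force acts on the particles, so that density fluctuations produce a net force and the total momentum diffuses. They obtained the diffusion coefficient for an isothermal fluid by linearizing around the laminar state. A drift of the bulk momentum is also familiar in simulations of driven compressible turbulence, where it is subtracted as a small correction \cite{Federrath}. To our knowledge, the theory of Ref.~\cite{MVBB} has not been extended past the instability, which is where most simulations are run.

This letter provides such an extension. We first show that the laminar coefficient is a lower bound for all isothermal flows. We then show that the same model has noise-free solutions whose total momentum grows linearly in time, so that the effect is not confined to fluctuations. Finally, we derive the diffusion coefficient for particles that conserve energy in their collisions. As in Ref.~\cite{MVBB}, we use fluctuating hydrodynamics to dominant order in the Knudsen and Mach numbers. The estimates on the resulting incompressible flow involve no mode truncation, closure or expansion around a threshold.

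Consider $N$ particles of mass $m$ in a periodic box of area $A=L_xL_y$ and aspect ratio $a_r=L_x/L_y$. Each particle is subjected to the acceleration $a_0f(y)\,{\bf 1}_x$, with $a_0>0$ and
\begin{equation}
f(y)=\sin ky,\qquad k=2\pi n/L_y .
\end{equation}
The conserved total momentum along $y$ is zero. At uniform temperature $T_0$, the Landau-Lifshitz equations \cite{Landau} are
\begin{eqnarray}
\partial_t\rho&=&-\nabla\cdot(\rho{\bf v}),\label{cont}\\
\partial_t(\rho{\bf v})&=&-\nabla\cdot(\rho{\bf v}{\bf v}+\bm\sigma)-c_s^2\nabla\rho+\rho\,a_0f\,{\bf 1}_x ,\label{mom}\\
\sigma_{ij}&=&-\eta\,(\partial_iv_j+\partial_jv_i)-(\zeta-\eta)\,\delta_{ij}\nabla\cdot{\bf v}+S_{ij},
\end{eqnarray}
where $c_s$ is the isothermal sound speed and $\eta$, $\zeta$ are the viscosities. The random stress is Gaussian, with zero mean and
\begin{equation}
\langle S_{ij}({\bf r},t)S_{i'j'}({\bf r}',t')\rangle=2k_BT_0\big\{\eta(\delta_{ii'}\delta_{jj'}+\delta_{ij'}\delta_{ji'})+(\zeta-\eta)\delta_{ij}\delta_{i'j'}\big\}\,\delta({\bf r}-{\bf r}')\,\delta(t-t').
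\label{noise}
\end{equation}
The usual molecular cutoff is understood. We write $\langle\cdot\rangle$ for ensemble averages and reserve square brackets $[\,\cdot\,]$ for averages over the box. With $\rho_0=mN/A$, we set
\begin{equation}
\nu=\frac{\eta}{\rho_0},\quad \Gamma_s=\frac{\eta+\zeta}{2\rho_0},\quad u_0=\frac{a_0}{\nu k^2},\quad R=\frac{u_0}{\nu k},\quad \epsilon=\frac{\nu k}{c_s}.
\end{equation}
The laminar velocity is $u_0f\,{\bf 1}_x$ and its Mach number is $\epsilon R$. By ``dominant order'' we mean $\epsilon\to0$ at fixed but arbitrary $R$, the long time limit being taken afterwards.

The quantity of interest is $J_x=[\rho v_x]$, which obeys
\begin{equation}
\frac{dJ_x}{dt}=a_0[\rho f]\equiv F(t).
\end{equation}
Its diffusion coefficient is defined by $D=\lim_{t\to\infty}{\rm Var}\,J_x(t)/t$.

We first note that $J_x$ does not react back on the flow, however large it becomes. Let $X(t)$ be the abscissa of the center of mass, and replace each particle coordinate $x_i$ by $x_i-X$. The $y_i$ and all relative positions and velocities are unchanged. The new variables therefore obey the original equations of motion, with the external acceleration replaced by
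\begin{equation}
a_0\Big(\sin ky_i-\frac1N\sum_{j=1}^N\sin ky_j\Big){\bf 1}_x .
\label{frame}
\end{equation}
These equations are closed and do not contain $J_x$. This is an instance of extended Galilean invariance \cite{Pope}. From now on, velocities are measured in the center of mass frame.

An exact equation for $F$ follows by keeping the nonlinear terms in the projection used in Ref.~\cite{MVBB}. Equation (\ref{cont}) gives $dF/dt=a_0k[\rho v_y\cos ky]$. The $y$ component of eq.~(\ref{mom}) then gives
\[
\frac{d^2F}{dt^2}=-a_0k^2\big[f\,(\rho v_y^2+c_s^2\rho+\sigma_{yy})\big].
\]
Since $[f\sigma_{yy}]=(\eta+\zeta)k[v_y\cos ky]+[fS_{yy}]$, we find, with $\delta\rho=\rho-\rho_0$,
\begin{equation}
\frac{d^2F}{dt^2}+2\Gamma_sk^2\frac{dF}{dt}+c_s^2k^2F=-a_0k^2\big[f\,(\rho v_y^2+S_{yy})\big]+2a_0\Gamma_sk^3[\delta\rho\,v_y\cos ky].
\label{exact}
\end{equation}

At the frequencies of the flow, $\delta\rho/\rho_0$ is of order $\epsilon^2$. To dominant order we may thus drop the last term, set $\rho=\rho_0$ on the right-hand side, and take for ${\bf v}$ a solution of
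\begin{equation}
\partial_t{\bf v}+{\bf v}\cdot\nabla{\bf v}=-\nabla P/\rho_0+\nu\nabla^2{\bf v}+a_0f\,{\bf 1}_x-\nabla\cdot{\bf S}/\rho_0,\qquad\nabla\cdot{\bf v}=0,
\label{NS}
\end{equation}
with $[{\bf v}]=0$. As in Ref.~\cite{MVBB}, products of a thermal sound wave with another thermal fluctuation are discarded. When eq.~(\ref{exact}) is integrated over time, its first two terms yield only boundary contributions. Up to these,
\begin{equation}
J_x(t)-J_x(0)=-\frac{a_0}{c_s^2}\int_0^tdt'\,\Big([fS_{yy}]+\rho_0[fv_y^2]\Big).
\label{J}
\end{equation}

The two terms of the integrand are statistically independent. Indeed, the noise enters eq.~(\ref{NS}) only through the quantities $[{\bf S}:\nabla{\bf w}]$, with ${\bf w}$ solenoidal. By eq.~(\ref{noise}), their covariance with $[fS_{yy}]$ is proportional to
\[
[f\,\partial_yw_y]=-[f\,\partial_xw_x]=0,
\]
and uncorrelated jointly Gaussian processes are independent. The two variances therefore add at all times. For a statistically stationary flow with integrable correlations,
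\begin{equation}
D=D_0+\frac{2\rho_0^2a_0^2}{c_s^4}\int_0^\infty dt\;{\rm Cov}\big([fv_y^2](t),[fv_y^2](0)\big)\;\ge\;D_0,
\label{Diso}
\end{equation}
where the contribution of $[fS_{yy}]$ is
\begin{equation}
D_0=\frac{a_0^2\,k_BT_0\,(\eta+\zeta)}{A\,c_s^4}=2\rho_0^2a_0^2\,\frac{k_BT_0}{mNc_s^4}\,\Gamma_s .
\label{D0}
\end{equation}
This is twice the value printed in Ref.~\cite{MVBB}, although the Langevin equation of that paper also leads to eq.~(\ref{D0}). The factor is lost when the term $(\Gamma_sk/c_s)\sin c_skt$ is neglected against $\cos c_skt$ in the force correlation: after multiplication by the damping factor, both contribute equally to the time integral.

Past the instability, the second term in eq.~(\ref{Diso}) is of the same order as the first. Let ${\bf V}$ be a stationary convective state, and write the linearized noise-free equation (\ref{NS}) as $\partial_t\delta{\bf v}=-{\cal L}\,\delta{\bf v}$. Suppose that ${\bf V}$ is linearly stable, apart from the simple zero eigenvalue of the translation mode $\partial_x{\bf V}$. With $\Pi$ the projector on solenoidal fields of zero mean, consider the equation
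\begin{equation}
{\cal L}^\dagger{\bf w}=\Pi\,(2fV_y{\bf 1}_y).
\end{equation}
It is solvable because $[2fV_y\,\partial_xV_y]=0$. We choose the solution orthogonal to $\partial_x{\bf V}$, so that $[{\bf w}\cdot\delta{\bf v}]$ has a bounded variance. In the presence of noise,
\[
2\rho_0[fV_y\,\delta v_y]=[{\bf S}:\nabla{\bf w}]-\rho_0\frac{d}{dt}[{\bf w}\cdot\delta{\bf v}] .
\]
The first term on the right is a white noise of intensity $2k_BT_0\eta\,[|\nabla{\bf w}|^2]/A$. Hence, to first order in $k_BT_0$,
\begin{equation}
D=D_0\Big(1+\frac{2\eta}{\eta+\zeta}\,\big[|\nabla{\bf w}|^2\big]\Big).
\end{equation}
On a given branch, $[|\nabla{\bf w}|^2]$ depends only on $R$, $n$ and $a_r$. It can vanish only if the curl of $fV_y{\bf 1}_y$ vanishes, which requires $\partial_xV_y=0$ and hence $V_y=0$. Thus $D>D_0$ in every stable convective state.

We now come to the mean force. Discarding the noise in eq.~(\ref{J}), we are left with the acceleration
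\begin{equation}
g\equiv\frac{J_x(t)-J_x(0)}{\rho_0\,t}=-\frac{a_0}{c_s^2}\;\overline{[fv_y^2]} .
\label{g}
\end{equation}
The bar denotes the average over $(0,t)$. In relations between such averages we omit terms that vanish as $t\to\infty$; the averages themselves need not converge. The symmetry $(x,y)\to(-x,y+\pi/k)$ of the model reverses $g$, but an individual solution need not share this symmetry. We shall exhibit a class of flows, of arbitrary time dependence, in which $g$ stays away from zero.

Scale lengths by $1/k$ and velocities by $u_0$, and put $Y=y-\pi/2$, so that $f=\cos Y$. Let ${\bf v}=(\partial_Y\Psi,-\partial_x\Psi)$ and $\omega=-\nabla^2\Psi$. Equation (\ref{NS}) without noise reads
\begin{equation}
\partial_t\omega+{\bf v}\cdot\nabla\omega=R^{-1}(\nabla^2\omega+\sin Y).
\label{vort}
\end{equation}
For smooth initial data its solutions are smooth, with energy and enstrophy bounded for all times \cite{Temam}. Suppose that $n$ and $na_r$ are even integers, as in the example $n=a_r=2$ of Ref.~\cite{MVBB}. The conditions
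\begin{equation}
\Psi(x,-Y)=-\Psi(x,Y),\qquad\Psi(x+2\pi,Y\pm2\pi)=\Psi(x,Y)
\label{sym}
\end{equation}
are then compatible with the box. They express invariance under a reflection and two translations, which are symmetries of the compressible equations as well, and so they are preserved in time. In this class,
\begin{equation}
\Psi=\sum_{\substack{j\ge1\\ l+j\ {\rm even}}}\psi_{l,j}\,e^{ilx/2}\sin(jY/2),\qquad K^2=\frac{l^2+j^2}{4},
\end{equation}
with $\psi_{-l,j}=\psi_{l,j}^*$. We count the pair $\pm l$ as one mode and call $E_K$ its contribution to $[|{\bf v}|^2]$.

The only mode with $K<1$ is $(1,1)$. It has $K^2=1/2$, and we denote its $E_K$ by $E_0$. The only mode with $K=1$ is the forced one. Next come $(2,2)$, with $K^2=2$, and $(1,3)$ and $(3,1)$, with $K^2=5/2$. All other modes have $K^2\ge4$. We separate the forced mode by writing $\Psi=b(t)\sin Y+\phi$, and introduce $z=\omega-\Psi=-(\nabla^2+1)\phi$. Since ${\bf v}\cdot\nabla\Psi=0$,
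\begin{equation}
{\bf v}\cdot\nabla\omega=b\cos Y\,\partial_xz+{\bf v}_\phi\cdot\nabla z ,
\label{split}
\end{equation}
where ${\bf v}_\phi$ is the velocity derived from $\phi$. The last term is the curl of $\nabla\cdot({\bf v}_\phi{\bf v}_\phi)$. Two integrations by parts show that its projection on any fixed mode is $O([|{\bf v}_\phi|^2])$. Here and below, the constants implied by $O(\cdot)$ are pure numbers, independent of $R$ and of the solution. In particular,
\begin{equation}
\frac{db}{dt}=\frac{1-b}{R}+O\big([|{\bf v}_\phi|^2]\big).
\label{b}
\end{equation}

It is well known that a force confined to one wave number drops out of a suitable combination of the energy and enstrophy balances \cite{Marchioro}. Here that combination is
\begin{equation}
G=[|{\bf v}|^2]-[\omega^2]=\frac{E_0}{2}-\sum_{K>1}(K^2-1)E_K ,
\end{equation}
and its rate of change can be written in three equivalent ways:
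\begin{eqnarray}
\frac R2\,\frac{dG}{dt}&=&-\frac{E_0}{4}+\sum_{K>1}K^2(K^2-1)E_K\label{G1}\\
&=&-G+\sum_K(K^2-1)^2E_K\label{G2}\\
&=&-\frac G2+W,\qquad W\equiv\sum_{K>1}\Big(K^2-\frac12\Big)(K^2-1)E_K .\label{G3}
\end{eqnarray}

There are two possibilities. If $G\le0$ for all times, eq.~(\ref{G2}) shows that $[|{\bf v}_\phi|^2]$ is integrable in time. Having a bounded derivative, it tends to zero, and eq.~(\ref{b}) gives $b\to1$. The flow then relaxes to the laminar state. Otherwise $G>0$ at some instant, which we take as $t=0$, and eq.~(\ref{G3}) shows that $G$ remains positive. This happens, for instance, if an arbitrarily small amount of the mode $(1,1)$ is added to the laminar flow. We assume $G>0$ from now on. It follows that $E_0>0$ and $[|{\bf v}_\phi|^2]\le3E_0/2$.

We first determine the sign of $g$. Since $G$ is bounded, eq.~(\ref{G1}) gives
\begin{equation}
\sum_{K>1}K^2(K^2-1)\,\overline{E_K}=\overline{E_0}/4 .
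\label{budget}
\end{equation}
A mode contributes $l^2E_K/(4K^2)$ to $[v_y^2]$. The ratio of this contribution to $K^2(K^2-1)E_K$ is $1/4$ for $(2,2)$, $6/25$ for $(3,1)$, $2/75$ for $(1,3)$, and at most $1/12$ for $K^2\ge4$. Write $v_y=v_0+v_1$, where $v_0$ is due to the mode $(1,1)$, and let $v_{13}$ be the part of $v_1$ due to the mode $(1,3)$. Then $[v_0^2]=E_0/2$ and, by eq.~(\ref{budget}),
\[
\overline{[v_1^2]}\le\overline{E_0}/16,\qquad\overline{[v_{13}^2]}\le\overline{E_0}/150 .
\]
The identity
\begin{equation}
2\cos Y\sin(Y/2)=\sin(3Y/2)-\sin(Y/2)
\label{trig}
\end{equation}
gives $[fv_0^2]=-E_0/4$ and $2\,|[fv_0v_1]|\le[v_0^2]^{1/2}[v_{13}^2]^{1/2}$. Using also $|[fv_1^2]|\le[v_1^2]$ and the Schwarz inequality in time, we obtain
\begin{equation}
\Big|\,\overline{[fv_y^2]}+\frac{\overline{E_0}}{4}\,\Big|\le\Big(\frac1{\sqrt{300}}+\frac1{16}\Big)\overline{E_0}\le\frac{\overline{E_0}}{8}.
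\label{sign}
\end{equation}

It remains to bound $\overline{E_0}$ from below. Let $z_s=(K_s^2-1)\psi_{1,2s+1}$, where $K_s^2=1/2$, $5/2$, $13/2$ for $s=0,1,2$. For these modes $E_K=K_s^2|z_s|^2/(K_s^2-1)^2$. In particular $E_0=2|z_0|^2$, so that the ratios $r_s=z_s/z_0$ are well defined. They satisfy $|r_1|,|r_2|<1$, because
\[
0<G\le|z_0|^2-\tfrac53|z_1|^2-\tfrac{13}{11}|z_2|^2 .
\]
A stronger restriction holds on average. Dividing eq.~(\ref{G3}) by $G$, and noting that $\ln G$ is bounded above, we get $\overline{2W/G}\le1$. Keeping two terms in $W$ and using $G\le|z_0|^2$, we conclude that
\begin{equation}
\overline Z\le1,\qquad Z\equiv\frac{20}{3}|r_1|^2+\frac{156}{11}|r_2|^2 .
\label{Z}
\end{equation}

On the other hand, eqs.~(\ref{vort}), (\ref{split}) and (\ref{trig}) give
\begin{eqnarray*}
\frac{dz_0}{dt}&=&-\frac{z_0}{2R}+\frac{ib}{4}(z_1-z_0)+O(E_0),\\
\frac{dz_1}{dt}&=&-\frac{5z_1}{2R}-\frac{3ib}{20}(z_0+z_2)+O(E_0),
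\end{eqnarray*}
whence
\begin{equation}
\frac{dr_1}{dt}=-\frac{2r_1}{R}-\frac{ib}{4}\Big\{\frac35(1+r_2)+r_1^2-r_1\Big\}+O\big(E_0^{1/2}\big).
\end{equation}
With $r_1=p+iq$, the imaginary part of this equation is
\begin{equation}
-4\frac{dq}{dt}=B+O\big(|1-b|+E_0^{1/2}\big),\qquad B\equiv\frac35(1+{\rm Re}\,r_2)+p^2-q^2-p+\frac{8q}{R}.
\label{q}
\end{equation}
Completing the squares, we find
\begin{eqnarray*}
B+\frac3{10}(Z-1)&=&\frac3{10}+(3p^2-p)+\Big(q^2+\frac{8q}{R}\Big)+\Big(\frac{234}{55}|r_2|^2+\frac35{\rm Re}\,r_2\Big)\\
&\ge&\frac3{10}-\frac1{12}-\frac{16}{R^2}-\frac{11}{520}.
\end{eqnarray*}
For $R\ge10$ the last expression exceeds $1/30$, so that $\overline B\ge1/30$ by eq.~(\ref{Z}). Now $q$ is bounded, and eq.~(\ref{b}) implies $\overline{|1-b|}=O(R\,\overline{E_0})$. The time average of eq.~(\ref{q}) therefore yields
\[
\frac1{30}\le C_1\Big(R\,\overline{E_0}+\overline{E_0}^{\,1/2}\Big)\le C_1\Big(R\,\overline{E_0}+(R\,\overline{E_0})^{1/2}\Big),
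\]
with $C_1$ a pure number. Consequently $R\,\overline{E_0}$ is bounded below by a positive pure number.

We return to the original units, in which $u_0^2/R=a_0/k$, and combine this bound with eqs.~(\ref{g}) and (\ref{sign}). The result is the following. {\it Let $n$ and $na_r$ be even, and let $R\ge10$. Every flow with the symmetries (\ref{sym}) either relaxes to the laminar state or satisfies, at long times,}
\begin{equation}
C\,\frac{a_0^2}{k\,c_s^2}\;\le\;\frac{a_0\overline{E_0}}{8c_s^2}\;\le\;g\;\le\;\frac{3a_0\overline{E_0}}{8c_s^2},
\label{main}
\end{equation}
{\it where $C>0$ is a pure number. The second case occurs whenever $[\omega^2]<k^2[|{\bf v}|^2]$ at some instant.} The value $10$ has not been optimized.

The center of mass thus accelerates indefinitely in a field of zero spatial mean. The mechanism is simple. The vortices of the mode $(1,1)$ are centered where $f<0$, and their cores are at low pressure. Less mass is therefore pushed backwards than forwards. The lower bound in eq.~(\ref{main}) contains neither $k_BT_0$, nor $N$, nor the viscosity, so that it applies equally to deterministic compressible solvers. The conclusion of Ref.~\cite{MVBB} that the macroscopic behavior is unaffected does not extend to these flows.

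We do not claim that such flows are stable in the periodic box against perturbations that violate (\ref{sym}), and thermal noise does supply such perturbations. The symmetries can, however, be imposed as boundary conditions. Take a square cell of side $2\pi/k$, with specular walls at two successive maxima of $f$. Let a particle that leaves through one end re-enter at the other after a reflection about the midline. These boundaries conserve the momentum along $x$, and every flow in the cell belongs to the class (\ref{sym}). Oscillatory instabilities of incompressible Kolmogorov flows between free-slip walls are known \cite{Thess}. What eq.~(\ref{main}) adds is the net force, and its control at any $R\ge10$.

So far the temperature has been held uniform. Hard disk dynamics and the Bird algorithm \cite{Bird}, however, conserve energy in each collision. Suppose that the viscous heat is removed by a spatially uniform thermostat acting on the peculiar velocities. The local temperature then fluctuates, and
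\begin{equation}
\rho c_p\frac{dT}{dt}-\alpha T\frac{dP}{dt}=\lambda\nabla^2T-\nabla\cdot{\bf Q}+\Phi,\qquad\delta\rho=\frac{\delta P}{c_s^2}-\rho_0\alpha\,\delta T .
\end{equation}
Here $d/dt$ is the material derivative, $c_p$ the specific heat, $\alpha$ the expansion coefficient, $\lambda$ the heat conductivity, and $\Phi$ the viscous heating minus the cooling. The random heat flux ${\bf Q}$ is a white noise of intensity $2k_BT_0^2\lambda$, independent of ${\bf S}$ \cite{Landau}.

Let the box grow at fixed $R$, $n$, $a_r$ and thermodynamic state, so that $\epsilon^2\propto1/N$. On the length and time scales of the flow, ${\bf Q}$ produces a relative density fluctuation of order $N^{-1/2}\propto\epsilon$. The contributions of $\delta P$ and $\Phi$, including all the effects found above, are of order $\epsilon^2$. The density fluctuation alters the flow only at relative order $\epsilon$. To dominant order, ${\bf v}$ therefore still obeys eq.~(\ref{NS}) and is independent of ${\bf Q}$, while
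\begin{equation}
\partial_t\delta\rho={\cal A}(t)\,\delta\rho+\frac{\alpha}{c_p}\nabla\cdot{\bf Q},\qquad{\cal A}=\kappa\nabla^2-{\bf v}\cdot\nabla,
\label{scalar}
\end{equation}
with $\kappa=\lambda/(\rho_0c_p)$. Because $c_p-c_v=T_0\alpha^2c_s^2$, the noise $\alpha{\bf Q}/c_p$ has intensity $2\kappa\chi$, where
\[
\chi=\frac{\gamma-1}{\gamma}\,\frac{\rho_0k_BT_0}{c_s^2},\qquad\gamma=\frac{c_p}{c_v}.
\]

For a given history of ${\bf v}$, the covariance operator ${\cal C}$ of $\delta\rho$ obeys
\[
d{\cal C}/dt={\cal A}{\cal C}+{\cal C}{\cal A}^\dagger-2\kappa\chi\nabla^2 .
\]
Since ${\cal A}+{\cal A}^\dagger=2\kappa\nabla^2$, it relaxes to $\chi$ times the identity on functions of zero mean. This is the familiar fact that incompressible advection preserves equilibrium fluctuations \cite{Donev}. If ${\cal U}(t,t')$ denotes the propagator of ${\cal A}$, it follows that
\begin{equation}
\langle F(t)F(t')\rangle=\frac{a_0^2\chi}{A}\,\big\langle[f\,{\cal U}(t,t')f]\big\rangle,\qquad t\ge t' .
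\label{FF}
\end{equation}
Diffusion makes ${\cal U}f$ decay exponentially, uniformly in ${\bf v}$. Hence $\theta(t)=\int_{-\infty}^tdt'\,{\cal U}(t,t')f$ exists, and it solves
\begin{equation}
\partial_t\theta+{\bf v}\cdot\nabla\theta=\kappa\nabla^2\theta+f .
\label{theta}
\end{equation}
For any statistically stationary flow, $D$ is twice the integral of eq.~(\ref{FF}) over $t'$. Setting $\Theta=\langle[f\theta]\rangle$, we obtain
\begin{equation}
D=\rho_0^2a_0^2\,\frac{k_BT_0}{mNc_s^2}\,\frac{\gamma-1}{\gamma\,\kappa_ek^2},\qquad\kappa_e\equiv\frac1{2k^2\Theta}.
\label{Dheat}
\end{equation}
In the laminar state $\theta=f/(\kappa k^2)$ and $\kappa_e=\kappa$. Equation (\ref{Dheat}) then reduces to the height of the Rayleigh line in the equilibrium density spectrum \cite{Mountain}, a line which the isothermal model lacks.

In all other states, $\kappa_e$ can be bounded by the integral methods used for scalar mixing \cite{TDG}. Multiply eq.~(\ref{theta}) by $\theta$ and by $f$, and average. This gives
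\begin{equation}
\Theta=\kappa\big\langle[|\nabla\theta|^2]\big\rangle,\qquad
\frac12\Big(1-\frac{\kappa}{\kappa_e}\Big)=-k\big\langle[\tilde\Psi\cos ky\;\partial_x\theta]\big\rangle ,
\label{bal}
\end{equation}
where $\tilde\Psi$ is the stream function minus its average over $x$. The component of $\theta$ along $f$ is $2[f\theta]f$, so that $\langle[(\partial_y\theta)^2]\rangle\ge2k^2\Theta^2$. The first balance therefore implies
\[
0\le\kappa\big\langle[(\partial_x\theta)^2]\big\rangle\le\Theta\,(1-\kappa/\kappa_e).
\]
Inserting this in the Schwarz inequality for the second balance, we find
\begin{equation}
\kappa\le\kappa_e\le\kappa+\frac2\kappa\big\langle[\tilde\Psi^2\cos^2ky]\big\rangle .
\label{ke}
\end{equation}

These bounds hold whether or not ${\bf v}$ includes its thermal part. To lowest order in $k_BT_0$ that part is omitted, and the upper bound can be made explicit. With $b=2[fv_x]/u_0$ as before, the energy balance is $\langle[|\nabla{\bf v}|^2]\rangle=k^2u_0^2\langle b\rangle/2$. The forced mode alone contributes $k^2u_0^2\langle b^2\rangle/2$ to its left-hand side. Since $b-b^2\le1/4$, the Poincar\'e inequality in $x$ gives
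\[
\big\langle[\tilde\Psi^2]\big\rangle\le\Big(\frac{na_r}{k}\Big)^4\big\langle[(\partial_xv_y)^2]\big\rangle\le\frac{(na_r)^4\,\nu^2R^2}{8}.
\]
Comparing eqs.~(\ref{D0}) and (\ref{Dheat}), we arrive at
\begin{equation}
\frac{\Lambda}{1+(na_r)^4\,\nu^2R^2/(4\kappa^2)}\le\frac{D}{D_0}\le\Lambda,\qquad
\Lambda\equiv\frac{(\gamma-1)\,c_s^2}{2\gamma\,\Gamma_s\,\kappa\,k^2}.
\label{ratio}
\end{equation}
The denominator on the left does not depend on the size of the system, whereas $\Lambda\propto N$. At every Reynolds number, and for steady and chaotic flows alike, $D$ thus exceeds $D_0$ by a factor proportional to the number of particles.

To appreciate the difference, consider the dilute hard disk gas of Ref.~\cite{MVBB}, with $n=a_r=2$, $\nu\approx30$, $c_s\approx1$ and $L_y^2=50N$ in molecular units. For this gas $\gamma=2$, $\zeta\approx0$ and $\kappa\approx2\nu$ \cite{Gass}. In the laminar state, eq.~(\ref{Dheat}) exceeds the published coefficient $D_0/2$ by
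\[
2\Lambda\approx\frac{c_s^2}{2\nu^2k^2}\approx\frac{N}{5700}.
\]
It was estimated in Ref.~\cite{MVBB} that $N\approx1.3\times10^7$ keeps the center of mass velocity at $10^{-4}$ of the flow velocity after one relaxation time. At this size $2\Lambda\approx2300$, and the fraction becomes $5\times10^{-3}$. Moreover, it decreases as $N^{-1/2}$ instead of $N^{-1}$, so that reaching $10^{-4}$ would take about $3\times10^{10}$ particles.

In conclusion, the isothermal laminar coefficient describes the mildest form of the center of mass motion. Convection increases the diffusion of an isothermal fluid and can add to it a systematic acceleration, eq.~(\ref{main}), which survives in the absence of noise. Heat conduction changes the dependence of $D$ on the size of the system, eq.~(\ref{ratio}). Enlarging the system is therefore a poor remedy. Subtracting the mean acceleration as in eq.~(\ref{frame}), on the other hand, is exact in molecular dynamics: it removes all these effects and leaves the relative motion of the particles unchanged. Lattice gases, which lack Galilean invariance, require a separate analysis.

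\end{document}
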